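\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\id}{\mathrm{id}}

\title[Prescribed non-contractible periodic orbits]{Hamiltonian diffeomorphisms of tori with prescribed non-contractible periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On linear symplectic tori of dimension at least six, with irrational forms arbitrarily close to the standard one, we construct a smooth Hamiltonian diffeomorphism with exactly one simple non-contractible periodic orbit. More generally, the number of such orbits of each period can be prescribed arbitrarily. We also show that on these tori a hyperbolic non-contractible orbit need not force any new rotation vector of periodic orbits.
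\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\T^{2n}=\T^{2n-4}\times\T^3\times\T^1$, where $\T^m=(\R/\Z)^m$, and let $(x_1,x_2,x_3)$ and $u$ be the coordinates on the last two factors. For $\beta\in\R^2$ we put
\[
\omega_\beta=\omega_{\mathrm{std}}\oplus\bigl((dx_1-\beta_1dx_3)\wedge(dx_2-\beta_2dx_3)+du\wedge dx_3\bigr).
\]
Thus $\omega_0$ is the standard form. Almost every $\beta$ is Diophantine (see Section \ref{section:preliminaries}). The main theorem of this paper is as follows.

\begin{theorem}\label{theorem:main}
Let $n\geq3$, let $\beta$ be Diophantine, and let $m_1,m_2,\ldots$ be any sequence of non-negative integers. Then there is a smooth Hamiltonian on $(\T^{2n},\omega_\beta)$ which has, for every $k$, exactly $m_k$ simple non-contractible periodic orbits of period $k$. All these orbits are isolated, and all other periodic orbits are constant.

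In particular, there is a Hamiltonian diffeomorphism of $(\T^{2n},\omega_\beta)$ with exactly one simple non-contractible periodic orbit.
\end{theorem}

A Hamiltonian diffeomorphism need not have non-contractible orbits. In the spirit of the Hofer--Zehnder conjecture, one therefore expects a single such orbit to force infinitely many (see \cite{G,GG1}). This was proved by B.~G\"urel \cite{G} for atoroidal forms and by V.~Ginzburg and B.~G\"urel \cite{GG2} for toroidally monotone ones, under further assumptions on the orbit and its class. R.~Orita \cite{O1,O2} treated the standard torus and some other aspherical manifolds, and Y.~Sugimoto \cite{S} the weakly monotone case. Recently S.~Bai, E.~Shelukhin, N.~Wilkins and G.~Xu \cite[Theorem 1.16]{BSWX} proved it on every closed symplectic manifold, for orbits in non-torsion homology classes.

All these theorems assume that the given orbit is non-degenerate, or at least has non-zero local Floer homology. On $\T^2$ no such assumption is needed, by results of J.~Franks \cite{F1,F2}. To our knowledge, it was not known whether it is needed in higher dimensions. Theorem \ref{theorem:main} shows that it is, even for an isolated orbit on a linear torus. It also shows that, without this assumption, the numbers of non-contractible orbits of different periods satisfy no relation at all.

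On $\T^2$, Franks's results give more: one non-contractible orbit forces periodic orbits with infinitely many rotation vectors. Our second theorem shows that this fails in higher dimensions, even for hyperbolic orbits.

\begin{theorem}\label{theorem:rotation}
Let $n\geq3$ and $\beta\notin\Q^2$, and let $R$ be a finite set of non-zero vectors in $\Q^{2n-4}\subset\Q^{2n}$. Then there is a smooth Hamiltonian on $(\T^{2n},\omega_\beta)$ whose periodic orbits have exactly the rotation vectors $R\cup\{0\}$. Every vector of $R$ is realized by a hyperbolic orbit.
\end{theorem}

Take $R=\{\alpha\}$ with $\alpha$ integral. Then every non-contractible $k$-periodic orbit lies in the class $\alpha^k$. Hence the classes $\alpha^k$, in which the theorems above find their orbits, can be the only non-trivial classes that contain orbits.

Both results follow from Theorem \ref{theorem:main2} in Section \ref{section:main}, which applies to many other manifolds (Corollary \ref{corollary:general} and Example \ref{example}). It also gives an example on $\T^2\times K3$ with only finitely many fixed points (Corollary \ref{corollary:K3}). The proof rests on the aperiodic hypersurfaces of E.~Zehnder \cite{Z} and on M.~Herman's observation \cite{H} that they survive perturbation. The idea of a non-negative speed that vanishes only on a chosen invariant set goes back to Wilson's plug \cite{W}. The step we add is Lemma \ref{lemma:key}, which creates an isolated critical point on such a hypersurface while keeping every nearby level within the range of KAM theory.

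The method needs an irrational form. It does not decide whether Theorem \ref{theorem:main} holds for $\omega_0$ or in dimension four. Moreover, our examples have infinitely many contractible periodic points. They concern the forcing of non-contractible orbits and do not contradict the Conley conjecture.

\section{Preliminaries}\label{section:preliminaries}

Here we fix our notation and recall the examples of Zehnder and Herman.

\subsection{Conventions and notation}

All Hamiltonians are smooth and one-periodic in time. The Hamiltonian vector field is defined by $\iota_{X_H}\omega=-dH$, its flow is $\varphi_H^t$, and $\varphi_H=\varphi_H^1$. A concatenation of Hamiltonian isotopies is generated by such a Hamiltonian after a reparametrization of time.

We write $\Per(\varphi)$ for the set of periodic points of a map $\varphi$. A point $y\in\Per(\varphi_H)$ of minimal period $k$ defines the \emph{simple periodic orbit} $t\mapsto\varphi_H^t(y)$, $t\in\R/k\Z$, of period $k$. The points $y$ and $\varphi_H(y)$ are considered to define the same orbit. The orbit is \emph{isolated} if $y$ is an isolated point of $\Per(\varphi_H)$. On a torus, the \emph{rotation vector} of a $k$-periodic orbit in the class $\alpha\in\Z^{2n}$ is $\alpha/k$.

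\subsection{Zehnder collars}

For $\beta\in\R^2$ put
\[
X=(\beta_1,\beta_2,1),\qquad \Omega=\iota_X(dx_1\wedge dx_2\wedge dx_3)=(dx_1-\beta_1dx_3)\wedge(dx_2-\beta_2dx_3).
\]
If $\beta\notin\Q^2$, we call $\T^3\times(-2\delta,2\delta)$ with the form $\Omega+du\wedge dx_3$ a \emph{Zehnder collar}. We write $C=\T^3\times[-\delta,\delta]$ and $z_0=(0,0)\in C$. The collar, and $\beta$, are \emph{Diophantine} if there are $\gamma,\tau>0$ with
\[
|\langle\nu,X\rangle|\geq\gamma|\nu|^{-\tau}\qquad\text{for all }\nu\in\Z^3\setminus\{0\}.
\]
The Hamiltonian vector field of the function $u$ is $X$. This gives the following form of Zehnder's example \cite{Z}.

\begin{lemma}\label{lemma:Zehnder}
Let $N$ be a closed symplectic manifold and let $H_t(y,u)$ be a Hamiltonian on $N\times\T^3\times I$ that does not depend on $x\in\T^3$. Then $u$ is conserved and $\dot x=(\partial_uH)X$. If $\beta\notin\Q^2$ and $\partial_uH\geq0$ along a periodic orbit, then $\partial_uH$ vanishes along it.
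\end{lemma}

\begin{proof}
The first claim is Hamilton's equation. Over a period, a lift of $x$ to $\R^3$ moves by $(\int\partial_uH\,dt)X$. This vector is integral only if it is zero.
\end{proof}

\subsection{The KAM theorem}

We use the normal form theorem of Arnold and Moser for vector fields on tori.

\begin{theorem}[\cite{M}; see also {\cite[Section 4.5]{HZ}}]\label{theorem:KAM}
Let $\beta$ be Diophantine. There are $r\in\mathbb{N}$ and $\eta>0$ with the following property. For every smooth vector field $Y$ on $\T^3$ with $\|Y-X\|_{C^r}<\eta$, there are $\lambda\in\R^3$ and a $C^1$ diffeomorphism $h$ of $\T^3$, homotopic to the identity, such that $Dh\cdot(Y+\lambda)=X$.
\end{theorem}

\begin{lemma}[Herman \cite{H}]\label{lemma:Herman}
With $r$ and $\eta$ as above, let $f\in C^\infty(\T^3)$ satisfy $\|df\|_{C^r}<\eta$. Then the hypersurface $\{u=f(x)\}$ has no closed characteristic.
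\end{lemma}

\begin{proof}
In the coordinate $x$, the symplectic form restricts to $\Omega+df\wedge dx_3$. Its kernel is spanned by
\[
Y=X+(\partial_2f,-\partial_1f,0).
\]
This field is divergence free and has mean value $X$. Let $\lambda$ and $h$ be given by Theorem \ref{theorem:KAM}. Since $h-\id$ lifts to a periodic map, we have $\int Dh=I$ and $\int Dh\cdot Y=X$. Integrating $Dh\cdot(Y+\lambda)=X$ gives $\lambda=0$. Hence $Y$ is conjugate to $X$, which has no closed orbit.
\end{proof}

\section{Main result}\label{section:main}

We now state the general theorem, deduce the results of the introduction from it, and finally prove it.

\subsection{Main theorem}

The theorem says that, after taking the product with a Zehnder collar, one can keep a chosen part of the periodic orbits of a Hamiltonian and destroy all the others.

\begin{theorem}\label{theorem:main2}
Let $F$ and $F^0$ be Hamiltonians on a closed symplectic manifold $N$, and let $\Lambda\subset N$ be a compact set with $\varphi_F(\Lambda)=\Lambda$. In each of the following cases there is a Hamiltonian $H$ on $N\times C$ such that:
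\begin{itemize}
\item near the boundary, $H=F^0+g(u)$ with $g'>0$;
\item $\varphi_H^t=\varphi_F^t\times\id$ on $\Lambda\times D$;
\item $\Per(\varphi_H)=\Per(\varphi_F|_\Lambda)\times D$.
\end{itemize}
The two cases are:
\begin{enumerate}
\item[(i)] $\beta\notin\Q^2$ and $D=\T^3\times[-a,a]$, where $0<a<\delta/2$.
\item[(ii)] $\beta$ is Diophantine, $\Lambda=c^{-1}(0)$ for a smooth $\varphi_F$-invariant function $c\geq0$, and $D=\{z_0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remark:extension}
Suppose that a closed symplectic four-manifold $Z$ contains the collar, and take $F^0=0$. Extend $g$ to a compactly supported function on $(-2\delta,2\delta)$. Then $H$ extends to $N\times Z$, by $g(u)$ on the rest of the collar and by zero elsewhere. By Lemma \ref{lemma:Zehnder}, all periodic orbits outside $N\times C$ are constant.

For $Z=(\T^4,\omega_\beta)$ we take $\delta=1/4$. In this case one may instead extend $g$ to a function on $\T^1$ with only two critical points. The periodic points outside $N\times C$ then form just two hypersurfaces of constant orbits.
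\end{remark}

\begin{corollary}\label{corollary:general}
Let $N$ be a closed connected symplectic manifold, and let $Z$ be a closed symplectic four-manifold containing a Diophantine Zehnder collar. Let $\alpha_1,\ldots,\alpha_\ell\in[S^1,N]$ be non-trivial classes and let $k_1,\ldots,k_\ell\in\mathbb{N}$, repetitions being allowed. Then some Hamiltonian on $N\times Z$ has exactly $\ell$ non-constant simple periodic orbits. They are isolated, and the $i$th one has period $k_i$ and class $\alpha_i$.
\end{corollary}

\begin{example}\label{example}
(i) One can take $Z=(\T^4,\omega_\beta)$.

(ii) The involution $(x,u)\mapsto(-x,-u)$ preserves $\omega_\beta$, and its sixteen fixed points lie in $\{u=0\}\cup\{u=1/2\}$. Resolve the singular points of the quotient by small symplectic cuts. The result is a symplectic $K3$ surface containing the collar $\{1/8<u<3/8\}$. In particular, $Z$ can be simply connected. Many other manifolds containing Zehnder collars are constructed by M.~Usher in \cite{U}.
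\end{example}

\begin{corollary}\label{corollary:K3}
For a suitable symplectic form on $K3$, there is a Hamiltonian diffeomorphism of $\T^2\times K3$ with finitely many fixed points and the following properties. One fixed point gives the only simple non-contractible periodic orbit. All other fixed points are non-degenerate.
\end{corollary}

\subsection{Proofs of Theorems \ref{theorem:main} and \ref{theorem:rotation}}

Throughout this subsection we take Theorem \ref{theorem:main2} for granted. It remains to find suitable Hamiltonians $F$. Let $\T^2$ have coordinates $(\theta,p)$ and the form $dp\wedge d\theta$.

\begin{lemma}\label{lemma:twist}
For any sequence $(m_k)$ of non-negative integers, there are a Hamiltonian $F$ on $\T^2$ and a smooth $\varphi_F$-invariant function $c\geq0$ such that $c^{-1}(0)$ is the union of the following sets:
\begin{itemize}
\item for each $k$, the points of exactly $m_k$ simple orbits of period $k$ in the class $(1,0)$, which are isolated in $c^{-1}(0)$;
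\item if infinitely many $m_k$ are non-zero, the circle $\{p=0\}$, which consists of constant orbits.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S=\{k\mid m_k>0\}$ and $p_k=1/(4k)$. Choose disjoint closed intervals $I_k\subset(0,3/8)$, and closed intervals $J_k\subset\operatorname{int}I_k$ with $p_k\in\operatorname{int}J_k$. They accumulate only at $0$. Let $h$ be a function on $\T^1$ equal to $2p^2$ on $[-3/8,3/8]$. Put
\[
F_t(\theta,p)=h(p)+\sum_{k\in S}a_k(p)\bigl(1-\cos2\pi m_k(k\theta-t)\bigr).
\]
Here $a_k\geq0$ is supported in $\operatorname{int}J_k$ and $a_k(p_k)>0$. We take $a_k$ so small that the $k$th term has $C^k$-norm at most $2^{-k}$. Then $F$ is smooth.

The coordinate $p$ is conserved outside the supports of the $a_k$. Hence the annuli over $I_k$ and $J_k$ are invariant, and so is every function of $p$ that is constant on each $J_k$ with $k\in S$. On the annulus over $I_k$, $k\in S$, consider
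\[
K_{k,t}=F_t-\frac pk+\frac1{8k^2}=2(p-p_k)^2+a_k(p)\bigl(1-\cos2\pi m_k(k\theta-t)\bigr).
\]
Its derivative along the flow is $\partial_tF+k^{-1}\partial_\theta F=0$. Since it is one-periodic in $t$, the function $K_{k,0}\geq0$ is $\varphi_F$-invariant. It vanishes exactly at the $km_k$ points with $p=p_k$ and $km_k\theta\in\Z$. Along the orbits of these points $dK_{k,t}=0$, so $\dot\theta=1/k$ and $\dot p=0$. The points therefore form $m_k$ simple orbits of period $k$ in the class $(1,0)$.

Let $c_0\geq0$ be a smooth function of $p$ whose zero set is the closure of $\bigcup_{k\in S}J_k$. Let $\sigma_k\geq0$ be supported in $\operatorname{int}I_k$ and equal to a positive constant on $J_k$. If the $\sigma_k$ are small enough, then
\[
c=c_0(p)+\sum_{k\in S}\sigma_k(p)K_{k,0}
\]
is smooth. It is invariant and has the required zero set. Finally, $dF_t=0$ on $\{p=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
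Let $N=\T^2\times\T^{2n-6}$, and pull back $F$ and $c$ from Lemma \ref{lemma:twist}. Add to $c$ a non-negative function on $\T^{2n-6}$ that vanishes at exactly one point. Now apply Theorem \ref{theorem:main2}(ii) with $F^0=0$, and extend $H$ to $N\times\T^4$ by Remark \ref{remark:extension}. The non-constant periodic orbits of $H$ correspond bijectively to those listed in Lemma \ref{lemma:twist}, with the same periods and classes. They are isolated because their points are isolated in $c^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:K3}]
Let $Z$ be as in Example \ref{example}(ii), with $\beta$ Diophantine. Take $F$ and $c$ from Lemma \ref{lemma:twist} with $m_1=1$ and $m_k=0$ for $k>1$. Let
\[
F^0=\kappa(\cos2\pi\theta+\cos2\pi p)
\]
with $\kappa>0$ small. All periodic orbits of $F^0$ are contractible, because its regular level curves are. Its one-periodic orbits are its four critical points, and they are non-degenerate.

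Apply Theorem \ref{theorem:main2}(ii). Extend $g(u)$ to a Hamiltonian $f$ on $Z$ which, on a slightly larger closed collar $C'$, is a function of $u$ with positive derivative. By Lemma \ref{lemma:Zehnder}, $f$ has no periodic orbit in $C'$. After a generic time-dependent perturbation supported outside $C'$, all one-periodic orbits of $f$ are non-degenerate.

Extend $H$ by $F^0+f$ outside $\T^2\times C$. There the flow is a product, so it has finitely many fixed points, all non-degenerate. All its periodic orbits there are contractible, since $Z$ is simply connected. Inside $\T^2\times C$ there is exactly one periodic point, and it is fixed and non-contractible.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lemma:push}
Let $N$ be a closed connected symplectic manifold of positive dimension. Let $\alpha_1,\ldots,\alpha_\ell\in[S^1,N]$ and $k_1,\ldots,k_\ell\in\mathbb{N}$. Then there are a Hamiltonian $F$ and closed balls $B_1,\ldots,B_\ell\subset N$ such that:
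\begin{itemize}
\item the sets $\varphi_F^j(B_i)$, $0\leq j<k_i$, are pairwise disjoint;
\item $\varphi_F^{k_i}=\id$ on $B_i$;
\item the $k_i$-periodic orbits through $B_i$ lie in the class $\alpha_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\dim N\geq2$, general position gives loops $y_i\colon\R/k_i\Z\to N$ in the classes $\alpha_i$ such that, for each $t$, the points $y_i(t+j)$, $0\leq j<k_i$, are pairwise distinct. Choose a one-periodic Hamiltonian $F^1$ whose vector field at time $t$ equals $\dot y_i(t+j)$ at each of these points. Then the $y_i$ are orbits of $F^1$.

The germ of $\varphi_{F^1}^{-k_i}$ at $y_i(0)$ is a symplectic germ fixing $y_i(0)$. It can be joined to the identity through such germs, first by rescaling it to its linear part and then inside the linear symplectic group. Cut off the generating Hamiltonian of this path. We obtain a Hamiltonian isotopy $\kappa_i^t$ that fixes $y_i(0)$, is supported in a small ball containing no other point $y_{i'}(j)$, and ends at a map with the given germ.

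Let $F$ generate the concatenation of the $\kappa_i^t$, followed by $\varphi_{F^1}^t$. Then $\varphi_F^{k_i}=\id$ near $y_i(0)$, and we take small balls $B_i$ around these points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:general}]
Take $F$ and $B_i$ from Lemma \ref{lemma:push}. On $B_i$, let $c\geq0$ vanish only at the center and equal $1$ near the boundary. Transport $c$ to $\varphi_F^j(B_i)$ by $\varphi_F^j$, and put $c=1$ elsewhere. Then $c$ is smooth and invariant. Apply Theorem \ref{theorem:main2}(ii) and Remark \ref{remark:extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:rotation}]
Write $R=\{\alpha_1/k_1,\ldots,\alpha_\ell/k_\ell\}$ with $\alpha_i\in\Z^{2n-4}$, and apply Lemma \ref{lemma:push} to $N=\T^{2n-4}$. Let $\Lambda$ be the union of the balls $\varphi_F^j(B_i)$. Theorem \ref{theorem:main2}(i) and Remark \ref{remark:extension} give a Hamiltonian $H$ on $\T^{2n}$ whose periodic orbits outside $\Lambda\times D$ are constant. Moreover, $\varphi_H^{k_i}=\id$ on $B_i\times D$, with orbits in the class $\alpha_i$.

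Choose a small ball $U_i$ in the interior of $B_i\times D$. Choose a Hamiltonian isotopy supported in $U_i$ whose time-one map $\psi_i$ has a hyperbolic fixed point. Consider the concatenated isotopy ending at
\[
\varphi=\varphi_H\circ\psi_1\circ\cdots\circ\psi_\ell.
\]
The set $\Lambda\times D$ is $\varphi$-invariant, and $\varphi=\varphi_H$ outside it. On $B_i\times D$ we have $\varphi^{k_i}=\psi_i$, so $\varphi$ has a hyperbolic orbit of period $k_i$.

Lift the isotopies to $\R^{2n}$. Over $B_i\times D$, the lift of $\varphi^{k_i}$ is the lift of $\psi_i$ followed by translation by $\alpha_i$. The lift of $\psi_i$ preserves each lift of $U_i$ and is the identity elsewhere. Hence every periodic orbit through $B_i\times D$ has rotation vector $\alpha_i/k_i$. The constant orbits have rotation vector $0$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem:main2}}

Fix a cut-off function $\chi(u)$ equal to $1$ for $|u|\leq\delta/2$ and to $0$ near $u=\pm\delta$.

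\begin{proof}[Proof of (i)]
The set $\{(t,\varphi_F^t(y))\mid y\in\Lambda\}$ is closed in $S^1\times N$. Hence it is the zero set of a smooth function $q\geq0$. Put
\[
H_t(y,x,u)=F^0_t(y)+\chi(u)\bigl(F_t(y)+u\,q_t(y)-F_t^0(y)\bigr)+g(u).
\]
Here $g=0$ on $[-a,a]$, $g'>0$ for $|u|>a$, and $g'$ is so large for $|u|\geq\delta/2$ that $\partial_uH>0$ there. For $|u|\leq\delta/2$ we have
\[
\partial_uH=g'(u)+q_t(y)\geq0.
\]
By Lemma \ref{lemma:Zehnder}, a periodic orbit has $|u|\leq a$ and $q_t(y(t))=0$ for all $t$. Since $dq_t=0$ wherever $q_t=0$, the curve $y(t)$ is an orbit of $F$ starting in $\Lambda$. Conversely, for $y\in\Lambda$ and $z\in D$, the curve $(\varphi_F^t(y),z)$ is an orbit of $H$ for the same reason.
\end{proof}

In case (ii) the Hamiltonian has to depend on $x$, so Lemma \ref{lemma:Zehnder} no longer applies. The following lemma takes its place. Fix a smooth function $b\colon\R\to\R$, supported in $(-2,2)$, with $b(v)=v$ for $|v|\leq1$ and $|b'|\leq3$.

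\begin{lemma}\label{lemma:key}
Let $\beta$ be Diophantine. There is a smooth function $\rho\colon\T^3\to[0,1/4]$, vanishing only at $0$, such that the following holds for all sufficiently small $\varepsilon>0$. For $s\in[0,1/4]$, let
\[
G_s(x,u)=u^3+\varepsilon^3\,b(u/\varepsilon)\bigl(\rho(x)+s\bigr),\qquad(x,u)\in\T^3\times[-2\varepsilon,2\varepsilon].
\]
If $s>0$, the flow of $G_s$ has no periodic orbit, constant or not, of any period. If $s=0$, its only periodic orbit is the constant orbit $z_0$.
\end{lemma}

\begin{proof}
Let $r$ and $\eta$ be as in Theorem \ref{theorem:KAM}, and put
\[
m=2(r+1),\qquad\sigma(x)=\frac16\sum_{i=1}^3\sin^2\pi x_i,\qquad\rho=\sigma^m.
\]
Write $w(x)=\rho(x)+s\in[0,1/2]$ and $\Gamma(v,w)=v^3+b(v)w$. Then $G_s=\varepsilon^3\Gamma(u/\varepsilon,w(x))$, and
\begin{equation}\label{eq:monotone}
\partial_v\Gamma=3v^2+w\quad\text{for }|v|\leq1,\qquad\partial_v\Gamma\geq3/2\quad\text{for }|v|\geq1.
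\end{equation}
Hence $\Gamma(\cdot,w)$ is an increasing bijection from $[-2,2]$ to $[-8,8]$ that fixes $0$. Let $V(\cdot,w)$ be its inverse. The level $\{G_s=\varepsilon^3e\}$ is the graph
\[
u=\varepsilon V(e,w(x)).
\]

\emph{The zero level.} This level is $\{u=0\}$. On it $dG_s=\varepsilon^2w(x)\,du$, so $\dot x=\varepsilon^2w(x)X$. As in Lemma \ref{lemma:Zehnder}, an orbit is periodic only if $w$ vanishes along it. This happens exactly when $s=0$ and $x=0$.

\emph{The other levels.} Let $e\neq0$. Then $V\neq0$, so by \eqref{eq:monotone} the level is regular and $V(e,\cdot)$ is smooth. We claim that
\begin{equation}\label{eq:uniform}
\bigl|\partial_x^\nu\,V(e,w(x))\bigr|\leq A\qquad\text{for }1\leq|\nu|\leq r+1,
\end{equation}
with $A$ independent of $e$, $s$, $x$ and $\varepsilon$. Given the claim, take $\varepsilon$ so small that $f=\varepsilon V(e,w(\cdot))$ satisfies $\|df\|_{C^r}<\eta$ for all $e\neq0$ and all $s$. By Lemma \ref{lemma:Herman}, none of these levels carries a periodic orbit, and the lemma follows.

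It remains to prove \eqref{eq:uniform}. At points where $|V|\geq1$, it follows from implicit differentiation and the lower bound in \eqref{eq:monotone}. Suppose that $|V|<1$, so that $V^3+Vw=e$ nearby. Put
\[
E=3V^2+w\in(0,4],\qquad\xi=V^2/E\in(0,1/3].
\]
Differentiating in $w$ with $e$ fixed gives
\[
\partial_wV=-\frac VE,\qquad\partial_wE=1-6\xi,\qquad\partial_w\xi=\frac{6\xi^2-3\xi}{E}.
\]
By induction, $\partial_w^jV=VE^{-j}P_j(\xi)$ for universal polynomials $P_j$. Since $|V|\leq E^{1/2}$, we get
\begin{equation}\label{eq:V}
|\partial_w^jV|\leq A_j\,E^{1/2-j}.
\end{equation}
On the other hand, for $1\leq|\mu|\leq m$, each term of $\partial_x^\mu(\sigma^m)$ contains the factor $\sigma^{m-|\mu|}$. Since $\rho\leq w\leq E$, we get
\begin{equation}\label{eq:w}
|\partial_x^\mu w|\leq A_\mu\,\rho^{1-|\mu|/m}\leq A_\mu\,E^{1-|\mu|/m}.
\end{equation}
By the chain rule, $\partial_x^\nu V(e,w(x))$ is a fixed linear combination of terms
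\[
\partial_w^jV\cdot\partial_x^{\mu_1}w\cdots\partial_x^{\mu_j}w,\qquad|\mu_i|\geq1,\quad\sum_i|\mu_i|=|\nu|.
\]
By \eqref{eq:V} and \eqref{eq:w}, each such term is at most a constant times $E^{1/2-|\nu|/m}$. The exponent is non-negative because $|\nu|\leq r+1=m/2$, and $E\leq4$. This proves \eqref{eq:uniform}.
\end{proof}

\begin{proof}[Proof of (ii)]
After rescaling $c$, we may assume that $c\leq1/4$. Put
\[
c_t=c\circ(\varphi_F^t)^{-1}.
\]
This function is one-periodic in $t$ because $c$ is $\varphi_F$-invariant. Take $\rho$ and $\varepsilon<\delta/8$ from Lemma \ref{lemma:key}. Choose $g$ such that $g(u)=u^3$ for $|u|\leq\delta/4$, $g'>0$ for $u\neq0$, and
\[
g'(u)>\max|\chi'|\cdot\max|F-F^0|\qquad\text{for }|u|\geq\delta/2.
\]
Define
\[
H_t(y,x,u)=F_t^0(y)+\chi(u)\bigl(F_t(y)-F_t^0(y)\bigr)+g(u)+\varepsilon^3b(u/\varepsilon)\bigl(\rho(x)+c_t(y)\bigr).
\]
Near the boundary this equals $F^0+g(u)$.

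For $|u|\geq2\varepsilon$, the Hamiltonian $H$ does not depend on $x$, and $\partial_uH>0$. By Lemma \ref{lemma:Zehnder}, this region is invariant and contains no periodic point.

Its complement $\{|u|<2\varepsilon\}$ is then invariant as well. There, with $z=(x,u)$,
\[
H_t(y,z)=F_t(y)+G_{c_t(y)}(z),
\]
and Hamilton's equations read
\begin{equation}\label{eq:Hamilton}
\dot y=X_{F_t}(y)+\varepsilon^3b(u/\varepsilon)\,X_{c_t}(y),\qquad\dot z=X_{G_s}(z)\big|_{s=c_t(y)}.
\end{equation}
By the definition of $c_t$ we have $\partial_tc_t+dc_t(X_{F_t})=0$. Also $dc_t(X_{c_t})=0$. Hence $s=c_t(y(t))$ is constant along every orbit, and $z(t)$ is an orbit of the autonomous Hamiltonian $G_s$.

Suppose that the orbit $(y(t),z(t))$ is periodic. Then Lemma \ref{lemma:key} gives $s=0$ and $z(t)\equiv z_0$. In particular $y(0)\in\Lambda$ and $u\equiv0$. Since $b(0)=0$, equation \eqref{eq:Hamilton} shows that $y(t)=\varphi_F^t(y(0))$. Conversely, for every $y\in\Lambda$, the curve $(\varphi_F^t(y),z_0)$ solves \eqref{eq:Hamilton}. Therefore $\varphi_H^t=\varphi_F^t\times\id$ on $\Lambda\times\{z_0\}$, and
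\[
\Per(\varphi_H)=\Per(\varphi_F|_\Lambda)\times\{z_0\}.\qedhere
\]
\end{proof}

\end{document}
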